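\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Stationary solutions to the Keller--Segel system\\ for all but finitely many masses above $8\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
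\noindent We study the stationary Keller--Segel equation
$$-\Delta u+\beta u=\rho\left(\frac{e^u}{\int_\Om e^u}-\frac1{|\Om|}\right)\ \text{ in }\Om,\qquad\pa_\nu u=0\ \text{ on }\pa\Om.$$
For every smooth bounded domain $\Om\subset\R^2$ and every $\beta\ge0$, we prove that non-constant solutions exist for all but finitely many $\rho>8\pi$ ($\rho>4\pi$ if $\Om$ is not simply connected). This includes all large resonant masses $\rho\in4\pi\N$, with no non-degeneracy assumption. If $\pa\Om$ has positive curvature and the Neumann eigenvalues are at most double, there are no exceptions. We also obtain results for $\beta<0$. The proofs combine Morse theory for a penalized energy with an equidistribution property of boundary bubbles.
\end{abstract}

\section{Introduction}

This paper deals with the problem
\begin{equation}\label{ks}\tag{$P_{\beta,\rho}$}
\begin{cases}-\Delta u+\beta u=\rho\left(\dfrac{e^u}{\int_\Om e^u}-\dfrac1{|\Om|}\right)&\text{in }\Om,\\ \pa_\nu u=0&\text{on }\pa\Om,\end{cases}
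\end{equation}
on a smooth bounded domain $\Om\subset\R^2$. For $\beta\ge0$ it describes the steady states of mass $\rho$ in the chemotaxis model of Keller and Segel \cite{ks}. Solutions are normalized to have zero average, and we look for non-trivial ones, $u\not\equiv0$. They are critical points of
$$\J_{\beta,\rho}(u)=\frac12Q(u)-\rho\log\int_\Om e^u,\qquad Q(u):=\int_\Om\left(|\nabla u|^2+\beta u^2\right),$$
on $E:=\{u\in H^1(\Om):\int_\Om u=0\}$. Let $0<\la_1\le\la_2\le\dots$ be the positive Neumann eigenvalues of $-\Delta$. \emph{We always assume $\beta\ne-\la_i$ for all $i$}, which is automatic if $\beta\ge0$. We set
$$K:=\left\lfloor\frac\rho{4\pi}\right\rfloor,\qquad I:=\#\{i:\la_i<-\beta\},\qquad N:=2K+I,\qquad\Lambda:=\frac\rho{|\Om|}-\beta.$$

Early existence results for $\beta>0$ are due to Senba and Suzuki \cite{ss} and to Wang and Wei \cite{ww}. Battaglia \cite{bat} treated both signs of $\beta$, assuming that $\rho\notin4\pi\N$ and that $\Lambda$ is not an eigenvalue. For $\rho>4\pi$ he found a non-trivial solution if $\Om$ is not simply connected, or if $\Lambda\notin(\la_N,\la_{N+1})$. Since then, Ahmedou, Hu and Wang \cite{ahw} have computed the Leray--Schauder degree for $\beta=0$ and $\rho\notin4\pi\N$, and Ahmedou and Kallel \cite{ak} have computed the homology of the barycenter spaces which model the low sublevels.

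At the \emph{resonant} values $\rho=4K\pi$ compactness is lost. The closest result there is by Ahmedou, Hu, Wang and Zhang \cite{ahwz}, who work on surfaces, with $\beta=0$ and a weight in front of $e^u$. They assume that all the relevant Kirchhoff--Routh functions are Morse, and that a certain scale coefficient does not vanish at their critical points. If this coefficient also has the right sign at all locally minimizing configurations of $K$ boundary points, they obtain a solution, possibly the trivial one, whose index is at most $2K$ and whose index plus nullity is at least $2K$ \cite[Theorem 1.2]{ahwz}.

We show that no such assumption is needed for \eqref{ks} when $\beta\ge0$ and $K$ is large. Let $\Ga$ be the outer component of $\pa\Om$ and let $\kappa$ be the curvature of $\pa\Om$, positive for a disc. Put $\rho_*:=8\pi$ if $\Om$ is simply connected and $\rho_*:=4\pi$ otherwise.

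\begin{theorem}\label{main}
Let $\Om\subset\R^2$ be any smooth bounded domain and let $\beta\ge0$. Then \eqref{ks} has a non-trivial solution for every $\rho>\rho_*$, with at most finitely many exceptions. In particular, it has one for every sufficiently large $\rho$, resonant or not.

The same holds for $\beta<0$ if $\kappa>0$ on $\Ga$.
\end{theorem}

This follows from a more precise statement, which locates the possible exceptions.

\begin{theorem}\label{precise}
Let $\rho\ge4\pi$.
\begin{itemize}
\item[(a)] Assume that $\rho\notin4\pi\N$, or that $\kappa>0$ on $\Ga$, or that $\beta\ge0$ and $K$ is larger than a constant $K_0(\Om,\beta)$. Then \eqref{ks} has a non-trivial solution, except possibly when $\la_N\le\Lambda\le\la_{N+1}$.
\item[(b)] Assume $\rho>\rho_*$, and that either $\rho\notin4\pi\N$ or $\kappa>0$ on the whole of $\pa\Om$. Then \eqref{ks} has a non-trivial solution, except possibly when $\la_{N-1}=\la_N=\la_{N+1}=\Lambda$.
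\end{itemize}
In particular, if $\kappa>0$ on $\pa\Om$ and all eigenvalues have multiplicity at most two, there is a non-trivial solution for every $\rho>8\pi$.
\end{theorem}

For $\rho>4\pi$ this contains the theorem of \cite{bat}. When $\rho\notin4\pi\N$ and $\Lambda$ is not an eigenvalue, part (b) can also be deduced from the topological computations in \cite{bat,ahw,ak}. What is new is the treatment of resonant masses and of a degenerate trivial solution.

There are two main difficulties. The first concerns solutions with $K$ boundary bubbles of scales $\e_i$ at points $x_i$. The sign of $\sum\kappa(x_i)\e_i$ determines the side from which their mass approaches $4K\pi$, and $\kappa$ may change sign. We prove that, if all the points lie on $\Ga$, the measure $\sum\e_i\delta_{x_i}$ becomes proportional to arc length as $K\to\infty$. The sign is therefore that of $\int_\Ga\kappa=2\pi$.

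The second difficulty is that the inner components of $\pa\Om$ have total curvature $-2\pi$. We modify the energy of very concentrated functions, lowering it for bubbles on $\Ga$ and raising it as soon as one bubble lies on another component. The modified functional is coercive, and its spurious critical points have too small an index, or too low an energy, to account for the topology of its sublevels.

\begin{remark}
We have not been able to decide whether the exceptional set in Theorem \ref{main} is always empty, and our proof gives no explicit value for $K_0$. For $\beta<0$ we cover resonant masses only under the curvature assumptions above. Nothing is claimed for $\rho<4\pi$ or for $\beta=-\la_i$.
\end{remark}

In Section \ref{s:comp} we estimate the mass and the Morse index of blowing-up solutions. Section \ref{s:eq} proves the equidistribution property. Section \ref{s:sub} introduces the modified functional and studies its sublevels, and Section \ref{s:proof} concludes.

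We write $\|u\|:=\|\nabla u\|_{L^2}$. The span of the first $I$ non-constant eigenfunctions is $E^-$, its orthogonal complement in $E$ is $E^+$, and $\Pi$ is the projection onto $E^-$. Thus $\pm Q\ge c\|\cdot\|^2$ on $E^\pm$. The Green function $G(\cdot,y)$ has zero average and solves $-\Delta G+\beta G=\delta_y-1/|\Om|$ with Neumann conditions. It satisfies $|G(x,y)|\le C(1+|\log|x-y||)$. The Morse index plus the nullity of a critical point is denoted by $\ind^*$. Positive constants $c,C$ may change from line to line.

\section{Compactness issues}\label{s:comp}

Fix a smooth function $\eta:\overline\Om\to[0,1]$ which is locally constant near $\pa\Om$. We consider solutions $u\in E$ of
\begin{equation}\label{w}
-\Delta u+\beta u=f-\frac\sigma{|\Om|},\quad\pa_\nu u=0,\qquad f:=\sigma e^{u-s\eta-t},\quad t:=\log\int_\Om e^{u-s\eta},
\end{equation}
and we write
$$\e:=e^{-t/2},\qquad\av w:=\int_\Om w\,e^{u-s\eta-t},\qquad q(w):=Q(w)-\int_\Om f\,(w-\av w)^2.$$
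A \emph{blow-up sequence} is a sequence of solutions with $0<\sigma\le C$, $0\le s\le C$ and $t\to+\infty$. We omit its index and freely pass to subsequences.

Given distinct points $x_1,\dots,x_m\in\Ga$, put $W:=4\pi\sum_jG(\cdot,x_j)$. We call these points an \emph{equilibrium} if, for each $i$, the tangential derivative of $W+4\log|\cdot-x_i|$ vanishes at $x_i$. Their \emph{weights} are
$$d_i:=\lim_{x\to x_i}|x-x_i|^2e^{W(x)/2}>0.$$

\begin{proposition}\label{mass}
For a blow-up sequence there are distinct points $x_1,\dots,x_{l+m}$, with $l$ of them in $\Om$, $m$ on $\pa\Om$ and $l+m\ge1$, and numbers $a_i>0$ with the following properties. Here $\theta_i=1$ if $x_i\in\Om$ and $\theta_i=\frac12$ if $x_i\in\pa\Om$.
\begin{itemize}
\item[(i)] $f\rightharpoonup8\pi\sum\theta_i\delta_{x_i}$, and $f=O(\e^2)$ locally uniformly in $\overline\Om\setminus\{x_i\}_i$.
\item[(ii)] $\sigma=4\pi(2l+m)-4\pi\e\big(\sum_{x_i\in\pa\Om}\kappa(x_i)a_i+o(1)\big)$.
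\item[(iii)] $\frac12Q(u)=4\pi(2l+m)t+O(1)$.
\item[(iv)] If all the $x_i$ lie on $\Ga$, they form an equilibrium and $a_i/d_i$ does not depend on $i$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{index}
Far enough along such a sequence, there is a subspace of $E$ of codimension at most $I+3l+2m-1$ on which
$$t\,q(w)\ge c\|w\|^2-C\av w^2.$$
\end{proposition}

Expansions like (ii) go back to Chen and Lin \cite{cl}. For $\beta=0$, the Neumann version and index formulas under non-degeneracy assumptions are in \cite{ahw,ahwz}. For the Morse index in the Gelfand problem see \cite{ggos}. We give direct proofs, since we must allow $\beta\ne0$ and degenerate configurations.

\begin{proof}[Proof of Proposition \ref{mass}]
\emph{Step 1: the profile.} By Green's formula $u$ is bounded in every $L^r$, $r<\infty$. Around a point of $\overline\Om$ take a conformal chart $\psi$ with $|\psi'(0)|=1$. It is defined on a small disc $B$ for an interior point, and on $B\cap\{y_2\ge0\}$ for a boundary point. In the latter case $\pa_2\log|\psi'|=-\kappa|\psi'|$ on $\{y_2=0\}$, and we extend all scalar functions evenly to $B$. We read functions in the chart without changing their names. Let $\phi\in H^1_0(B)$ solve $\Delta\phi=|\psi'|^2(\beta u+\sigma/|\Om|)$, so that $\phi$ is bounded in $C^{1,1/2}$. Then $v:=u-\phi-t+\log\sigma$ solves
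$$-\Delta v=Ve^v=|\psi'|^2f=:F,\qquad V:=|\psi'|^2e^{\phi-s\eta},$$
and $\log V$ is bounded in the Lipschitz norm.

The local averages of $v$ tend to $-\infty$. Hence the Brezis--Merle alternative \cite[Theorem 3]{bm} shows that $f\to0$ locally uniformly outside a finite set $\{x_i\}$, each point of which carries a positive limit mass. This set is not empty, for otherwise $u\to0$ uniformly and $t$ would be bounded. Outside it $u$ is locally bounded, by Green's formula, so $f=O(\e^2)$ there.

Take disjoint charts centered at the $x_i$. Then $v+t$ is bounded near $\pa B$. For an isolated blow-up point, with $\log V$ bounded in the Lipschitz norm, bounded mass and bounded oscillation of $v$ on $\pa B$, Li's estimate \cite[Theorem 0.3]{li} states that
$$v(y)=v(y_*)-2\log\big(1+e^{v(y_*)}|y-y_*|^2\big)+O(1)\quad\text{in }B,$$
where $y_*\to0$ is a maximum point. Evaluating on $\pa B$ gives $v(y_*)=t+O(1)$. By the classification in \cite{chli}, $F$ converges at scale $\e$ to a standard bubble centered at $y_*$. In the boundary case the mirror image of $y_*$ is also a maximum point. So $y_*$ is within $o(\e)$ of the axis, and we replace it by its projection. We translate the chart by $y_*$ and shrink $B$. For some $a=a_i>0$ we obtain
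\begin{equation}\label{prof}
\frac1C\le\frac{(\e^2+|y|^2)^2}{\e^2}F(y)\le C\ \text{ in }B,\qquad(a\e)^2F(a\e z)\to U(z):=\frac8{(1+|z|^2)^2}
\end{equation}
locally uniformly. Thus $M:=\int_BF\to8\pi$. This proves (i), and $u\to W:=8\pi\sum\theta_jG(\cdot,x_j)$ away from the $x_j$.

\emph{Step 2: Poho\v zaev identities.} Define $\cN$ and $g$ by
$$\cN(y):=-\frac1{2\pi}\int_B\log|y-y'|\,F(y')\,dy',\qquad F=\e^2e^{g+\cN}.$$
The function $g-\log V=v+t-\cN$ is harmonic, and it is bounded in $C^{1,1/2}$ near $\pa B$. Hence $g\to g_\infty$ in $C^1(\overline B)$, or in $C^1$ of each closed half-disc in the boundary case. In that case, evenness gives $\pa_2g_\infty(0,0^\pm)=\mp2\kappa(x_i)$. Symmetrizing the double integrals, we have $\int F\nabla\cN=0$ and $\int F\,y\cdot\nabla\cN=-M^2/4\pi$. Integrating $\nabla F$ and $y\cdot\nabla F$ over $B$ therefore yields
$$\int_BF\nabla g=O(\e^2),\qquad\frac M{4\pi}(M-8\pi)=\int_BF\,y\cdot\nabla g+O(\e^2).$$
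The first identity gives $\pa_1g_\infty(0)=0$, and also $\pa_2g_\infty(0)=0$ at interior points. In the second we use \eqref{prof}, dominated convergence and $\int U|z_2|=8\pi$. We get $M=8\pi+o(\e)$ at interior points, and $M=8\pi-8\pi\kappa(x_i)a\e+o(\e)$ at boundary points. Since $\sigma=\sum\theta_iM_i+O(\e^2)$, (ii) follows. By \eqref{prof},
$$Q(u)=\int_\Om fu=\int_\Om f\,(\log f+t)+O(1)=2\sigma t+O(1),$$
which gives (iii).

Since $\int U\log|z|=0$, we have $\cN(0)=-4\log(a\e)+o(1)$. Comparing with $F(0)$ we find $e^{g_\infty(0)}=8a^2$. On the other hand, passing to the limit at $y\ne0$,
$$e^{g_\infty(y)}=\sigma_\infty|y|^4|\psi'(y)|^2e^{W-s_\infty\eta},\qquad|y|^4|\psi'(y)|^2=|\psi(y)-x_i|^4\big(1+O(|y|^2)\big).$$
Suppose all the points lie on $\Ga$, near which $\eta$ is constant. Then $\pa_1g_\infty(0)=0$ is the equilibrium condition, and $8a_i^2=\sigma_\infty e^{-s_\infty\eta|_\Ga}d_i^2$. This is (iv).
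\end{proof}

\begin{proof}[Proof of Proposition \ref{index}]
\emph{Step 1: a subspace on which $q$ is uniformly positive.} Let $Y_0:=\frac{1-|z|^2}{1+|z|^2}$ and $Y_j:=\frac{2z_j}{1+|z|^2}$ for $j=1,2$. Let $E'$ consist of those $w\in E^+$ for which $b:=M^{-1}\int_BFw$ has the same value in all the $l+m$ charts and, in each chart,
$$\int_BF(y)\,(w(y)-b)\,Y_j\Big(\frac y{a\e}\Big)dy=0,\qquad j=0,1,2.$$
The condition with $j=2$ is automatic at boundary points, so $E'$ has codimension at most $I+4l+3m-1$.

The Poincar\'e inequality on dyadic annuli gives $\int_{B_R}(1+|z|)^{-3}(\omega-\omega_{B_1})^2\le C\int_{B_R}|\nabla\omega|^2$ uniformly in $R\ge1$, where $\omega_{B_1}$ is the average on $B_1$. Hence, for $w\in E'$,
\begin{equation}\label{poin}
\int_BF\,(1+|y|/\e)\,(w-b)^2\le C\|w\|^2.
\end{equation}
Moreover $|b|\le C\|F\|_{L^{4/3}}\|w\|\le C\e^{-1/2}\|w\|$. So the integral of $f(w-b)^2$ outside the charts is $O(\e\|w\|^2)$, and $|b-\av w|\le C\|w\|$.

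We claim that $q\ge c\|\cdot\|^2$ on $E'$. Take any sequence $w\in E'$ with $\|w\|=1$. Then $w\rightharpoonup w_\infty\in E^+$, and in the $i$-th chart $w(a\e\,\cdot)-b\rightharpoonup\omega_i$ in $H^1_{\rm loc}(\R^2)$, with
$$\|w_\infty\|^2+\sum\theta_i\int|\nabla\omega_i|^2\le1.$$
By \eqref{poin}, $\int f(w-b)^2\to\sum\theta_i\int U\omega_i^2$, and $\omega_i$ is orthogonal to $1,Y_0,Y_1,Y_2$ in $L^2(U\,dz)$. Under stereographic projection these are the spherical harmonics of degree at most one, so $\int|\nabla\omega_i|^2\ge3\int U\omega_i^2$. Since $\int f(w-\av w)^2\le\int f(w-b)^2$, we conclude that
$$\liminf q(w)\ge Q(w_\infty)+\tfrac23\big(1-\|w_\infty\|^2\big)\ge c.$$

\emph{Step 2: the dilations.} In each chart put
$$X(y):=y\cdot\nabla\cN(y)+\frac M{2\pi}=-\frac1{2\pi}\int_B\frac{(y-y')\cdot y'}{|y-y'|^2}F(y')\,dy'.$$
By \eqref{prof}, $|X|\le C\e/(\e+|y|)$ and $X(a\e z)\to2+2Y_0(z)$. Since $M=8\pi+O(\e)$,
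$$-\Delta X=\operatorname{div}(yF)=F\,\big(X-2+O(\e+|y|)\big).$$
In particular $\nabla X=O(\e)$ locally uniformly in $B\setminus\{0\}$. Fix a radial $\chi\in C_c^\infty(B)$ equal to $1$ near $0$, and set $\zeta:=\chi\,(X-\cN/t)$. We have $\cN-2t=\log(\e^2F)-g$. Therefore $\zeta$ is bounded, $\|\zeta\|_{L^2}=O(1/t)$, $\zeta(a\e z)\to2Y_0(z)$, and
\begin{equation}\label{zeta}
t\,(-\Delta\zeta-F\zeta)=F\xi+O(1),\qquad\xi=\chi\,\big(\cN-2t-1+t\,O(\e+|y|)\big).
\end{equation}
Here $|\xi|\le C\log(2+|y|/\e)$ and $\xi(a\e z)\to\log U(z)+\text{const}$. Integrating \eqref{zeta} gives $\int F\zeta=O(1/t)$. Testing it with $\zeta$ and using $\int UY_0=0$ gives
$$t\int_B\big(|\nabla\zeta|^2-F\zeta^2\big)\to2\int UY_0\log U=32\pi\int_0^1(2x-1)\log x\,dx=16\pi.$$
In particular $\int|\nabla\zeta|^2\to4\int UY_0^2>0$.

Let $\zeta_i\in E$ be the function $\zeta$ of the $i$-th chart, extended by zero, minus its average, which is $O(1/t)$. Using the above and testing \eqref{zeta} with $w'\in E'$, we get from \eqref{poin}
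$$\av{\zeta_i}=O(1/t),\qquad t\,q(\zeta_i,\zeta_j)\to16\pi\theta_i\delta_{ij},\qquad t\,|q(\zeta_i,w')|\le C\big(\|w'\|+|\av{w'}|\big).$$
The $\zeta_i$ are mutually orthogonal, and $q=O(\|\cdot\|^2/t)$ on their span. By Step 1 this span meets $E'$ only at $0$, so the direct sum has codimension at most $I+3l+2m-1$. For $w=w'+\sum\gamma_i\zeta_i$ we have
$$t\,q(w)\ge c\,t\|w'\|^2+c|\gamma|^2-C|\gamma|\big(\|w'\|+|\av w|+|\gamma|/t\big),$$
and Young's inequality concludes the proof.
\end{proof}

\section{Equilibria with many points}\label{s:eq}

This section determines the sign in Proposition \ref{mass}(ii) when there are many bubbles, all on $\Ga$.

\begin{proposition}\label{equi}
Let $\beta\ge0$. For any sequence of equilibria $x_1,\dots,x_K\in\Ga$ with $K\to\infty$, the measures $\sum d_i\delta_{x_i}/\sum d_i$ converge weakly to normalized arc length on $\Ga$. Consequently there is $K_0(\Om,\beta)$ such that every equilibrium with $K>K_0$ points satisfies $\sum\kappa(x_i)d_i>0$.
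\end{proposition}

After a dilation we may assume that $\Ga$ has length $2\pi$, and we identify it with $\T=\R/2\pi\mathbb Z$ by arc length. For $x,y\in\T$ we write
$$\pi G(x,y)=-\log\Big|\sin\frac{x-y}2\Big|+R(x,y),\qquad r_y(x):=\pa_xR(x,y),$$
$$A_{y,z}(x):=\frac14-r_y(x)r_z(x)+\big(r_z(x)-r_z(y)\big)\cot\frac{x-y}2.$$
We first estimate these kernels. We then turn the equilibrium condition into a linear ODE, following Stieltjes' electrostatic treatment of the zeros of Jacobi polynomials (see \cite[\S6.7]{sz}).

\begin{lemma}\label{kernel}
The map $y\mapsto A_{y,y}+r_y'$ is continuous from $\T$ to $L^1(\T)$. The map $(y,z)\mapsto A_{y,z}$ is continuous from $\{y\ne z\}$ to $W^{1,1}(\T)$, and $\|A_{y,z}\|_{W^{1,1}}\le C|y-z|^{-1/4}$.
\end{lemma}

\begin{proof}
For $y\in\Ga$ consider $H:=\pi G(\cdot,y)+\log|\cdot-y|$ on $\overline\Om$. It solves $\Delta H=\pi(\beta G+1/|\Om|)$ with Neumann datum $(x-y)\cdot\nu(x)/|x-y|^2$, which is smooth on $\pa\Om\times\Ga$. By $W^{2,r}$ estimates, $H\in C^{1,3/4}(\overline\Om)$, continuously in $y$. Subtract its first order Taylor polynomial at $y$ and apply rescaled Schauder estimates in $\Om\cap B_{|x-y|/2}(x)$. This gives $|\nabla^jH(x)|\le C|x-y|^{7/4-j}$ for $j=2,3$, and these derivatives are jointly continuous for $x\ne y$. Since $R-H$ is smooth on $\T^2$, the function $r_y(x)$ is jointly continuous and
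$$|r_y'(x)|\le C|x-y|^{-1/4},\qquad|r_y''(x)|\le C|x-y|^{-5/4}.$$
Hence $|A_{y,y}|+|r_y'|\le C|x-y|^{-1/4}$, and the first claim follows from Vitali's theorem.

For the others it is enough to consider $\Theta(x):=\frac{r_z(x)-r_z(y)}{x-y}$, which satisfies $|\Theta|\le C|x-y|^{-1/4}$. If $|x-y|\le\frac12|y-z|$, the bound on $r_z''$ gives $|\Theta'|\le C|y-z|^{-5/4}$. Otherwise $|x-z|\le3|x-y|$, and
$$|\Theta'(x)|=\frac{|r_z'(x)-\Theta(x)|}{|x-y|}\le C\frac{|x-z|^{-1/4}}{|x-y|}.$$
Integration gives the norm bound, and Vitali's theorem gives the continuity.
\end{proof}

\begin{lemma}\label{hill}
For an equilibrium, let $P(x):=\prod_j\sin\frac{x-x_j}2\,e^{-R(x,x_j)}$, $x\in\R$. Then $|P|=e^{-W/4}$, $d_i=P'(x_i)^{-2}$, and
$$P''+(K^2A_K+Kb_K)P=0,\qquad A_K:=\frac1{K^2}\sum_{i\ne j}A_{x_i,x_j},\quad b_K:=\frac1K\sum_i\big(A_{x_i,x_i}+r_{x_i}'\big).$$
As $K\to\infty$ along a subsequence, $\mu_K:=\frac1K\sum\delta_{x_i}$ converges weakly to a measure $\mu$ with bounded density, $A_K$ converges in $W^{1,1}(\T)$ to a function $A$, and $b_K$ converges in $L^1(\T)$.
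\end{lemma}

\begin{proof}
The first two identities follow from the definitions. Put $c_i:=\cot\frac{x-x_i}2$ and $V:=\sum_jr_{x_j}$, so that $P'/P=\frac12\sum c_i-V$. The equilibrium condition reads $\sum_{j\ne i}\cot\frac{x_i-x_j}2=2V(x_i)$. Together with $c_ic_j=-1+(c_i-c_j)\cot\frac{x_i-x_j}2$, it gives $\sum_{i\ne j}c_ic_j=-K(K-1)+4\sum c_iV(x_i)$. Hence
$$-\frac{P''}P=\frac{K^2}4-V^2+\sum_i\big(V-V(x_i)\big)c_i+V'=\sum_{i,j}A_{x_i,x_j}+V',$$
which is the stated equation.

Lyapunov's inequality \cite[Ch.~XI, \S5]{har} says that, on an interval $J$ between two zeros of $P$,
\begin{equation}\label{lyap}
4\le|J|\int_J(K^2A_K+Kb_K)^+.
\end{equation}
Let $h$ be the smallest distance between two of the points. By Lemma \ref{kernel},
$$\|A_K\|_{L^\infty}\le\frac CK\sum_{n=1}^K(nh)^{-1/4}\le C(Kh)^{-1/4},\qquad\|b_K\|_{L^1}\le C.$$
So \eqref{lyap} gives $4\le C(Kh)^{7/4}+CKh$, that is $h\ge c/K$. Thus any weak limit $\mu$ has bounded density. Moreover, the pairs with $0<|x_i-x_j|\le\tau$ contribute at most $C\tau^{3/4}$ to $\|A_K\|_{W^{1,1}}$. The convergence of $A_K$ and $b_K$ now follows from that of $\mu_K$ and the continuity in Lemma \ref{kernel}.
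\end{proof}

\begin{proof}[Proof of Proposition \ref{equi}]
It suffices to argue along a subsequence as in Lemma \ref{hill}. The function $w:=4\pi\int G(\cdot,y)\,d\mu(y)$ is continuous on $\overline\Om$, and $W/K\to w$ in $L^1(\Ga)$.

\emph{Step 1: the region $A>0$.} Let $J\subset\R$ be a compact interval on which $A>0$. Put $\omega:=K\sqrt{A_K}$ and use the Pr\"ufer variables $\omega^{1/2}P=\mathcal R\sin\vartheta$, $\omega^{-1/2}P'=\mathcal R\cos\vartheta$. They satisfy
$$\vartheta'=\omega+\frac{A_K'}{4A_K}\sin2\vartheta+\frac{b_K}{\sqrt{A_K}}\sin^2\vartheta,\qquad(\log\mathcal R)'=-\frac{A_K'}{4A_K}\cos2\vartheta-\frac{b_K}{2\sqrt{A_K}}\sin2\vartheta.$$
Thus $\vartheta'/K\to\sqrt A$ in $L^1(J)$. The zeros of $P$ are the points where $\vartheta\in\pi\mathbb Z$, and $\vartheta$ crosses these values upwards because $\tan\vartheta=\omega P/P'$. Hence $\mu$ has density $\sqrt A/\pi$ on $J$.

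For $\varphi\in C^1(J)$ and an integer $n\ne0$, integration by parts gives
$$\int_J\varphi\sqrt A\,e^{2in\vartheta}=\frac1K\int_J\varphi\,\vartheta'e^{2in\vartheta}+o(1)\to0.$$
So $e^{2in\vartheta}\to0$ weakly-$*$ in $L^\infty(J)$. The coefficients in the equation for $\mathcal R$ converge strongly in $L^1(J)$. Hence the functions $\log\mathcal R$ are equicontinuous and their increments tend to zero. That is, $\mathcal R=(1+o(1))\mathcal R_K$ uniformly on $J$, for some constants $\mathcal R_K$. Therefore
\begin{equation}\label{di}
d_i=\frac{1+o(1)}{K\mathcal R_K^2\sqrt{A(x_i)}}\qquad\text{uniformly for }x_i\in J.
\end{equation}
The weak-$*$ convergence also shows that $\vartheta$ becomes equidistributed modulo $\pi$, so $K^{-1}\log|\sin\vartheta|\to0$ in measure. Then $(W+4\log\mathcal R_K)/K\to0$ in measure, and $w$ is constant on $J$.

\emph{Step 2: the region $A\le0$.} Let $\tau>0$. If two consecutive zeros in a fixed compact arc of $\{A<\tau^2\}$ were at distance at most $1/(K\tau)$, then \eqref{lyap} would give $4\le1+o(1)$, because the $b_K$ are equi-integrable. So the density of $\mu$ is at most $\tau$ on $\{A<\tau^2\}$. Altogether, $\mu$ has the continuous density $\sqrt{A^+}/\pi$ on $\Ga$.

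\emph{Step 3: $A>0$ everywhere.} By the jump relation for single layer potentials with continuous density, $\pa_\nu w=4\sqrt{A^+}$ on $\Ga$ and $\pa_\nu w=0$ on $\pa\Om\setminus\Ga$. In $\Om$ we have
$$\Delta w=4\pi\int\big(\beta G(\cdot,y)+1/|\Om|\big)\,d\mu(y)>0.$$
Indeed, this is clear for $\beta=0$, while for $\beta>0$ the kernel $G+1/(\beta|\Om|)$ is the positive Neumann Green function of $-\Delta+\beta$. By the maximum principle and Hopf's lemma, all maximum points of $w$ lie in $\{x\in\Ga:A(x)>0\}$. There $w|_\Ga$ is locally constant, by Step 1. The set of maximum points is therefore open and closed in $\Ga$. So it is all of $\Ga$, and $A>0$ on $\Ga$.

We may now use \eqref{di} with $J=[0,2\pi]$. For every $\varphi\in C(\Ga)$,
$$\mathcal R_K^2\sum_i\varphi(x_i)d_i\to\int\frac\varphi{\sqrt A}\,d\mu=\frac1\pi\int_\Ga\varphi.$$
This proves the first assertion. The second follows since $\int_\Ga\kappa=2\pi$.
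\end{proof}

\section{Analysis of sublevels}\label{s:sub}

From now on $\rho\ge4\pi$, and we fix $\rho'\in(\rho,4(K+1)\pi)$. We treat two cases at once:
\begin{itemize}
\item $k=2K$, under the assumptions of Theorem \ref{precise}(a);
\item $k=2K-1$, under the assumptions of Theorem \ref{precise}(b).
\end{itemize}
If $\rho>4K\pi$ or $\Om$ is simply connected, we take $\eta\equiv0$. This is always so when $k=2K-1$, since $\kappa>0$ on $\pa\Om$ forces $\pa\Om=\Ga$. Otherwise we take $\eta=0$ near $\Ga$ and $\eta=1$ near $\pa\Om\setminus\Ga$.

\subsection{The functional $\F$}

The modified energy depends on three positive parameters, chosen in this order: $S$ large, $\alpha$ small, $T$ large. We always require $4\pi\sqrt{\alpha S}\le\rho'-\rho$ and $T>\log|\Om|$. Put
$$s(t):=\alpha\big((t-T)^+\big)^2,\qquad p(s):=2\pi\Big(s-\frac{s^3}{3S^2}\Big).$$
On $[0,\infty)$ the function $p$ is concave and has its maximum at $S$. Moreover $p\ge0$ on $[0,\frac32S]$ and $p\ge S$ on $[\frac12S,\frac32S]$. For $u\in E$ let $t=t(u)$ be the solution of
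\begin{equation}\label{t}
t=\log\int_\Om e^{u-s(t)\eta},
\end{equation}
which exists and is unique because the right-hand side is non-increasing in $t$. We define
$$\F(u):=\frac12Q(u)-\rho\,t(u)-p\big(s(t(u))\big),\qquad\F^c:=\{u\in E:\F(u)\le c\}.$$
Note that $\F=\J_{\beta,\rho}$ on $\{t\le T\}$, which is a neighborhood of $0$.

\begin{lemma}\label{F}
The functional $\F$ is coercive, has a locally Lipschitz gradient and satisfies the Palais--Smale condition. On $\{t\ne T\}$ it is smooth, and its Hessian is a compact perturbation of the identity. Its critical points solve \eqref{w} with $s=s(t)$ and
\begin{equation}\label{sigma}
\sigma=\frac{\rho+p'(s)s'}{1+s'\av\eta}\le\rho',\qquad\text{so that}\qquad\sigma-\rho=s'\big(p'(s)-\sigma\av\eta\big),
\end{equation}
where $s'=2\sqrt{\alpha s}$. If $t>T$, then, with $\dot t:=\av w/(1+s'\av\eta)$,
\begin{equation}\label{hess}
\begin{gathered}
\F''(u)[w,w]=Q(w)-\sigma\Big\langle\big(w-\av w-s'\dot t\,(\eta-\av\eta)\big)^2\Big\rangle+D\,\dot t^2,\\
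D:=2\alpha\big(\sigma\av\eta-p'(s)\big)-p''(s)s'^2.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We have $\log|\Om|\le t\le\log\int e^u\le t+s$. By Jensen's inequality, $\|u\|_{L^1}=2\int u^+\le C(1+|t|+s)$. Since $Q(u)\ge\frac12\|u\|^2-C\|u\|_{L^1}^2$, the cubic term in $p$ gives $\F\ge\frac14\|u\|^2-C$.

Regularity follows from the implicit function theorem. By the Moser--Trudinger inequality, $u\mapsto e^u$ is compact from $E$ to every $L^r$. So both the gradient and the Hessian are compact perturbations of the identity, and the Palais--Smale condition holds.

Differentiating $\int e^{u-s(t)\eta-t}=1$ twice in the direction $w$ gives
$$(1+s'\av\eta)\,\dot t=\av w,\qquad(1+s'\av\eta)\,\ddot t=\big\langle(w-(1+s'\eta)\dot t)^2\big\rangle-s''\av\eta\,\dot t^2.$$
The formulas follow. Finally $\sigma\le\rho'$, because $p'(s)s'\le4\pi\sqrt{\alpha S}$.
\end{proof}

\subsection{Spheres in the space $(\Om_\pa)_K$}

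As in \cite{bat}, which builds on the method of \cite{dm}, let $(\Om_\pa)_K$ be the set of probability measures consisting of $l$ atoms in $\Om$ and $m$ atoms on $\pa\Om$, with $2l+m\le K$. It is compact in the weak topology. We detect spheres in it by means of moments; vanishing moments were used for Liouville equations in \cite{bama}.

\begin{lemma}\label{top}
There are continuous maps $\Xi:\overline\Om\to\R^k$ and $\mathbb S^{k-1}\ni\zeta\mapsto\mu_\zeta\in(\Om_\pa)_K$ such that $\int\Xi\,d\mu\ne0$ for all $\mu\in(\Om_\pa)_K$, and $\zeta\mapsto\int\Xi\,d\mu_\zeta\in\R^k\setminus\{0\}$ has degree $\pm1$. If $k=2K$, the $\mu_\zeta$ are supported on $\Ga$.
\end{lemma}

\begin{proof}
Let $\theta$ be an angular coordinate on $\Ga$, let $e_j(\theta):=(e^{i\theta},\dots,e^{ij\theta})$, and let $\Ga_j$ be the set of probability measures on $\Ga$ supported on at most $j$ points. By Carath\'eodory's theorem \cite{car}, $\mu\mapsto\int e_j\,d\mu$ is a homeomorphism from $\Ga_j$ onto the boundary of a compact convex neighborhood of $0$ in $\mathbb C^j$. Extend $\theta$ to a collar of $\Ga$. Take a continuous $\chi:\overline\Om\to[0,1]$, supported in the collar and equal to $1$ on $\Ga$.

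If $k=2K$, we take the sphere $\Ga_K$ and $\Xi:=\chi\,e_K(\theta)+(1-\chi)\,e_K(0)$. For $\mu\in(\Om_\pa)_K$, the vector $\int\Xi\,d\mu$ is the moment vector of a measure in $\Ga_{2l+m}\subset\Ga_K$, so it is not zero.

If $k=2K-1$, we take $\Xi:=(\Xi',\chi\,e_j(\theta))$ and an auxiliary sphere $\mathcal S$ of measures, as follows.
\begin{itemize}
\item If $\Om$ is not simply connected, let $j:=K-1$ and $\Xi':=1-2\chi$. Let $\mathcal S:=\{\delta_{y_0},\delta_{y_1}\}$, with $y_0\in\Ga$ and $y_1\in\pa\Om\setminus\Ga$, and put $\nu_*:=\delta_{y_1}$.
\item If $\Om$ is simply connected, then $K\ge2$. Identify $\overline\Om$ with $\{|z|\le1\}$ by a homeomorphism, and use $\chi:=|z|$, $\theta:=\arg z$ instead. Let $j:=K-2$ and $\Xi':=(1-2\chi,(1-\chi)z)$. Let $\mathcal S$ be the $2$-sphere formed by two copies of the disc, mapped to $(\Om_\pa)_2$ by $z\mapsto\delta_z$ and by $z\mapsto|z|\delta_{z/|z|}+(1-|z|)\delta_1$. Put $\nu_*:=\delta_0$.
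\end{itemize}
Suppose that $\int\Xi\,d\mu=0$. Then $\int\chi\,d\mu=\frac12$, and by Carath\'eodory's theorem $\mu$ has at least $j+1$ atoms in $\{\chi>0\}$. In the first case $\mu$ also has an atom in $\{\chi<1\}$, which is either a further atom or an interior one. In the second case $(1-\chi)\mu$ has barycenter $0$, so $\mu$ has an atom at $0$ or at least two interior atoms. In all cases $2l+m\ge K+1$, so $\mu\notin(\Om_\pa)_K$.

Let $\mathbf e$ be the first coordinate vector, so that $\Xi'=-\mathbf e$ on $\Ga$. On $\mathcal S$ the map $\nu\mapsto\int\Xi'd\nu$ does not vanish. It has direction $\mathbf e$ only at $\nu_*$, and near $\nu_*$ its direction is a local homeomorphism. Hence it has degree $\pm1$, which suffices if $j=0$.

If $j\ge1$, we map the join $\mathcal S\star\Ga_j\cong\mathbb S^{k-1}$ to $(\Om_\pa)_K$ by $\mu=(1-r)\nu+r\mu'$. Then
$$\int\Xi\,d\mu=\Big((1-r)\int\Xi'd\nu-r\mathbf e,\ \ (1-r)\int\chi e_j\,d\nu+r\int e_j\,d\mu'\Big).$$
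The first component vanishes only for $\nu=\nu_*$ and $r=\frac12$, where $\int\chi e_j\,d\nu=0$. So the term $(1-r)\int\chi e_j\,d\nu$ can be removed by a linear homotopy without zeros, and after that so can $-r\mathbf e$. What remains is the join of two maps of degree $\pm1$.
\end{proof}

\subsection{The maps $\Phi$ and $\Psi$}

\begin{proposition}\label{link}
There is $L>1$, independent of $S,\alpha,T$, such that for $S$ large, $\alpha$ small and $T$ large,
$$H_{k+I}(\F^b,\F^a;\mathbb Q)\ne0\qquad\text{for all }a\in[-L,-L+1]\text{ and all large }b.$$
\end{proposition}

We use the following consequence of the improved Moser--Trudinger inequality. Recall that $\rho'<4(K+1)\pi$.

\begin{lemma}[{\cite[Lemma 3.18]{bat}}]\label{conc}
If $u_n\in E^+$ and $\J_{\beta,\rho'}(u_n)\to-\infty$, then every weak limit of the measures $e^{u_n}/\int_\Om e^{u_n}$ belongs to $(\Om_\pa)_K$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{link}]
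\emph{Step 1: the map $\Psi$.} Define
$$\Psi(u):=\Big(\frac{\int_\Om\Xi\,e^u}{\int_\Om e^u},\ \Pi u\Big)\in\R^k\times E^-.$$
By Lemmas \ref{top} and \ref{conc}, $\J_{\beta,\rho'}$ is bounded below on $\Psi^{-1}(0)$. Moreover
$$\F(u)\ge\J_{\beta,\rho'}(u)+(\rho'-\rho)t-p(s(t)).$$
For $T$ large, $(\rho'-\rho)t-p(s(t))\ge(\rho'-\rho)\log|\Om|$ whenever $t\ge\log|\Om|$. So there is $L>1$, independent of the parameters, such that $\Psi\ne0$ on $\F^{-L+1}$.

\emph{Step 2: the map $\Phi$.} For $\tau\ge0$ consider the usual test functions (cf.\ \cite{dm,bat})
$$\phi_{\tau,\zeta}(x):=\min\{1,\tau\}\,\log\int\frac{d\mu_\zeta(y)}{(e^{-\tau}+|x-y|^2)^2}.$$
Let $d(x)$ be the distance from $x$ to the support of $\mu_\zeta$. Then
$$|\phi_{\tau,\zeta}|\le C(1+|\log d|),\qquad|\nabla\phi_{\tau,\zeta}|\le\min\{2e^{\tau/2},4/d\}.$$
For $y\in\pa\Om$ the length of $\Om\cap\pa B_r(y)$ is at most $\pi r+Cr^2$. Hence $\|\phi_{\tau,\zeta}\|_{L^2}\le C$ and $\int|\nabla\phi_{\tau,\zeta}|^2\le8K\pi\tau+C$. Since $\eta$ vanishes in a fixed neighborhood of the support of $\mu_\zeta$, we also have $\log\int e^{\phi_{\tau,\zeta}-s\eta}=\tau+O(1)$, uniformly in $s\ge0$.

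The $L^2$ projection $\phi^+_{\tau,\zeta}$ onto $E^+$ differs from $\phi_{\tau,\zeta}$ by a function bounded in $C^1$. Let $u=\phi^+_{\tau,\zeta}+v$ with $v\in E^-$. Using \eqref{t} and $\rho\ge4K\pi$, we get
\begin{equation}\label{test}
|t(u)-\tau|\le C_1(1+\|v\|),\qquad\F(u)\le C_1-c\|v\|^2-p\big(s(t(u))\big),
\end{equation}
with constants independent of $S,\alpha,T$. Choose $R$ and $S$ with $cR^2\ge C_1+L$ and $S\ge C_1+L$, and put $\tau_0:=T+\sqrt{S/\alpha}$. On the $(k+I)$-dimensional ball $\mathcal B:=\{r\zeta:0\le r\le1,\ \zeta\in\mathbb S^{k-1}\}\times\{v\in E^-:\|v\|\le R\}$ define
$$\Phi(r\zeta,v):=\phi^+_{r\tau_0,\zeta}+v.$$
If $\alpha$ is small, \eqref{test} shows that $s(t(\Phi))\le\frac32S$ on $\mathcal B$, and that $s(t(\Phi))\ge\frac12S$ where $r=1$. Therefore $\Phi(\pa\mathcal B)\subset\F^{-L}$.

\emph{Step 3: the degree of $\Psi\circ\Phi$ on $\pa\mathcal B$.} The second component of $\Psi\circ\Phi$ is $v$, which is non-zero on $\pa\mathcal B\cap\{r<1\}$. In the first component, deform $\Phi$ linearly to $\phi_{r\tau_0,\zeta}$. Where $r=1$, the deformed functions differ from $\phi_{\tau_0,\zeta}$ by functions bounded in $C^1$. For $T$ large their normalized exponentials are thus uniformly close to $(\Om_\pa)_K$, so the first component does not vanish. At the end of the deformation it is close to $\int\Xi\,d\mu_\zeta$ where $r=1$.

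Hence $\Psi\circ\Phi|_{\pa\mathcal B}$ is homotopic, without zeros, to $(r\int\Xi\,d\mu_\zeta,v)$, which has degree $\pm1$. By Step 1, $\Phi|_{\pa\mathcal B}$ defines a non-zero class in $\widetilde H_{k+I-1}(\F^a;\mathbb Q)$. This class vanishes in $\F^b$ as soon as $\Phi(\mathcal B)\subset\F^b$, and the exact sequence of the pair concludes the proof.
\end{proof}

\section{Proof of the main results}\label{s:proof}

It remains to show that the critical points created by the modification cannot account for this homology. We take $K_0$ from Proposition \ref{equi} and $L$ from Proposition \ref{link}.

\begin{lemma}\label{spur}
For $S$ large, $\alpha$ small and $T$ large, every critical point $u$ of $\F$ with $t(u)>T$ and $\F(u)\ge-L$ has $\ind^*(u)<k+I$.
\end{lemma}

\begin{proof}
Fix $S$ and $\alpha$, and suppose that along a sequence $T\to\infty$ there are such critical points with $\ind^*\ge k+I$. If $\sigma\le0$, then $D>0$ by \eqref{sigma}. So $\F''\ge Q$ and $\ind^*\le I$, which is impossible. Hence $0<\sigma\le\rho'$, and by \eqref{sigma} $s$ is bounded. We thus have a blow-up sequence, with $2l+m\le K$.

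On $\{\av w=0\}$ the Hessian \eqref{hess} equals $q$. So Proposition \ref{index} gives
$$k\le3l+2m=2(2l+m)-l.$$
Therefore $2l+m=K$ and $l\le2K-k$. By Proposition \ref{mass}(iii), $\F(u)=(4K\pi-\rho)t+O(1)$, so necessarily $\rho=4K\pi$.

Let $m'$ be the number of blow-up points on $\pa\Om\setminus\Ga$. If $k=2K$, then $l=0$. If $k=2K-1$, then $\kappa>0$ on $\pa\Om=\Ga$, $K\ge3$, $\eta\equiv0$ and $m'=0$. In both cases $\sigma\av\eta\to4\pi m'$. So \eqref{sigma} and Proposition \ref{mass}(ii) give
\begin{equation}\label{alt}
2\sqrt{\alpha s}\,\big(p'(s)-4\pi m'+o(1)\big)=\sigma-4K\pi=O(\e).
\end{equation}
Since $p'\le2\pi$, there are three possibilities.

\emph{Case 1: $m'=0$ and $s\to0$.} Then $\sigma>4K\pi$ by \eqref{alt}, because $s>0$. We claim that $\sum_{x_i\in\pa\Om}\kappa(x_i)a_i>0$, which contradicts Proposition \ref{mass}(ii). If $k=2K$, all $K$ points lie on $\Ga$. The claim then follows either from $\kappa>0$ on $\Ga$, or from Propositions \ref{mass}(iv) and \ref{equi}. If $k=2K-1$, it follows from $\kappa>0$ and $m\ge K-2\ge1$.

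\emph{Case 2: $m'\ge1$.} Then $s'=O(\e)$ and $D\to2\alpha(4\pi m'-2\pi)>0$.

\emph{Case 3: $m'=0$ and $s\to S$.} Then $\av{\eta^2}=O(\e^2)$ and $D\to-4\alpha Sp''(S)>0$.

In Cases 2 and 3 we have $s'^2\av{(\eta-\av\eta)^2}=O(\e^2)$. We use $(x-y)^2\le(1+\e)x^2+(1+\e^{-1})y^2$ in \eqref{hess}. On the subspace of Proposition \ref{index} this gives
$$\F''(u)[w,w]\ge(1+\e)q(w)-\e Q(w)+(D-C\e)\dot t^2\ge\Big(\frac ct-C\e\Big)\|w\|^2+(D-o(1))\dot t^2.$$
The right-hand side is positive definite, since $\e=e^{-t/2}$. Thus $\ind^*\le I+2K-1$, a contradiction if $k=2K$.

Only Case 3 with $k=2K-1$ is left. Here $\eta\equiv0$, so $s$ plays no role in \eqref{w}. There is a constant $C_*=C_*(\Om,\beta,\rho')$ such that $\limsup\big(\frac12Q(u)-4K\pi t\big)\le C_*$ for all blow-up sequences with $\sigma\le\rho'$. Indeed, otherwise a diagonal sequence would violate Proposition \ref{mass}(iii). Hence $\limsup\F(u)\le C_*-p(S)$, which is less than $-L$ if $S>C_*+L$.
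\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
Suppose that \eqref{ks} has only the trivial solution. Choose $S,\alpha,T$ as in Proposition \ref{link} and Lemma \ref{spur}. A critical point of $\F$ with $t\le T$ solves \eqref{ks}. So $0$ is an isolated critical point, all the others have $t>T$, and $\F$ is smooth near its critical set. By Lyapunov--Schmidt reduction and Sard's theorem, almost every value of $\F$ is regular. We take regular values $a<0<b$ as in Proposition \ref{link}.

The non-zero critical points in $\{a<\F<b\}$ form a compact set, on which $\ind^*<k+I$. By the Marino--Prodi theorem \cite{mp}, a $C^2$-small perturbation supported near this set replaces it by finitely many non-degenerate critical points and preserves the Palais--Smale condition. Their indices are less than $k+I$, since $\ind^*$ is upper semicontinuous. The pair $(\F^b,\F^a)$ is unchanged, and so is the functional near $0$. The Morse inequalities \cite[Ch.~8]{mw} then show that the critical group $C_{k+I}(\J_{\beta,\rho},0)$ is not zero.

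The Hessian of $\J_{\beta,\rho}$ at $0$ is $\int(|\nabla w|^2-\Lambda w^2)$. Its index is $j:=\#\{i:\la_i<\Lambda\}$, and its index plus nullity is $j^*:=\#\{i:\la_i\le\Lambda\}$. By the shifting theorem \cite[Ch.~8]{mw}, the critical groups vanish in degrees outside $[j,j^*]$. Moreover, if the group of degree $j$ or $j^*$ is non-zero, then all the others vanish.

Under the assumptions of (a) we get $j\le N\le j^*$, that is $\la_N\le\Lambda\le\la_{N+1}$. The assumptions of (b) imply those of (a), so under them the groups of degrees $N-1$ and $N$ are both non-zero. Hence $j<N-1$ and $N<j^*$. This means $\la_{N+1}\le\Lambda\le\la_{N-1}$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Weyl's law, as $\rho\to\infty$,
$$\la_N\sim\frac{4\pi N}{|\Om|}\sim\frac{2\rho}{|\Om|},\qquad\text{whereas}\qquad\Lambda\sim\frac\rho{|\Om|}.$$
So Theorem \ref{precise}(a) gives a non-trivial solution for every sufficiently large $\rho$. By Theorem \ref{precise}(b), any exceptional $\rho>\rho_*$ lies in $4\pi\N\cup\{|\Om|(\la_i+\beta)\}_i$, and this set has only finitely many points in a bounded interval.
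\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ahw} M. Ahmedou, Z. Hu, H. Wang, A degree-counting formula for a Keller--Segel equation on a surface with boundary, arXiv:2506.12783.

\bibitem{ahwz} M. Ahmedou, Z. Hu, H. Wang, L. Zhang, Morse theory and topological degree for resonant mean field equations on Riemann surfaces with boundary, arXiv:2610.41760.

\bibitem{ak} M. Ahmedou, S. Kallel, Boundary-weighted barycenter spaces, arXiv:2608.22040.

\bibitem{bama} D. Bartolucci, A. Malchiodi, An improved geometric inequality via vanishing moments, with applications to singular Liouville equations, \emph{Comm. Math. Phys.} 322 (2013).

\bibitem{bat} L. Battaglia, A general existence result for stationary solutions to the Keller--Segel system, \emph{Discrete Contin. Dyn. Syst.} 39 (2019). Numbering refers to the arXiv version.

\bibitem{bm} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, \emph{Comm. Partial Differential Equations} 16 (1991).

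\bibitem{car} C. Carath\'eodory, \"Uber den Variabilit\"atsbereich der Fourier'schen Konstanten von positiven harmonischen Funktionen, \emph{Rend. Circ. Mat. Palermo} 32 (1911).

\bibitem{cl} C.-C. Chen, C.-S. Lin, Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces, \emph{Comm. Pure Appl. Math.} 55 (2002).

\bibitem{chli} W. Chen, C. Li, Classification of solutions of some nonlinear elliptic equations, \emph{Duke Math. J.} 63 (1991).

\bibitem{dm} Z. Djadli, A. Malchiodi, Existence of conformal metrics with constant $Q$-curvature, \emph{Ann. of Math.} 168 (2008).

\bibitem{ggos} F. Gladiali, M. Grossi, H. Ohtsuka, T. Suzuki, Morse indices of multiple blow-up solutions to the two-dimensional Gel'fand problem, arXiv:1210.1373.

\bibitem{har} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

\bibitem{ks} E. F. Keller, L. A. Segel, Initiation of slime mold aggregation viewed as an instability, \emph{J. Theoret. Biol.} 26 (1970).

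\bibitem{li} Y. Y. Li, Harnack type inequality: the method of moving planes, \emph{Comm. Math. Phys.} 200 (1999).

\bibitem{mp} A. Marino, G. Prodi, Metodi perturbativi nella teoria di Morse, \emph{Boll. Un. Mat. Ital.} (4) 11 (1975).

\bibitem{mw} J. Mawhin, M. Willem, \emph{Critical Point Theory and Hamiltonian Systems}, Springer, 1989.

\bibitem{ss} T. Senba, T. Suzuki, Some structures of the solution set for a stationary system of chemotaxis, \emph{Adv. Math. Sci. Appl.} 10 (2000).

\bibitem{sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{ww} G. Wang, J. Wei, Steady state solutions of a reaction-diffusion system modeling chemotaxis, \emph{Math. Nachr.} 233/234 (2002).

\end{thebibliography}

\end{document}
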